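\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\ep{\epsilon}
\def\Up{\Upsilon}
\def\bK{\mathbf{K}}
\begin{document}

\centerline{\Large\bf Duality and Exact Structure Constants}
\vskip 2mm
\centerline{\Large\bf in $SO(N)$ Super-Liouville Theory}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\noindent
Ahn, Kim, Rim and Stanishkov proposed a dual action for the $N=2$
super-Liouville field theory (SLFT) and used it to find the neutral
reflection amplitudes. We extend this duality to the SLFT with $SO(N)$
superconformal symmetry for every $N$, and from two-point to three-point
functions. The dual interaction is $e^{\phi/b}$ dressed by a current of
spin $N/2$. We obtain the three-point function of neutral Neveu-Schwarz
primaries in closed form. Its residues reproduce the perturbation series of
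both actions to all orders, provided the two cosmological constants obey
one explicit relation. The Neveu-Schwarz and Ramond reflection amplitudes
follow. For $N=1,2$ we recover known results. For $N\ge3$, which includes
the $N=3$ theory and the large $N=4$ theory with equal levels, the
structure constants appear to be new.

\section{Introduction}

The exact solution of Liouville field theory uses two exponential
interactions, related by $b\to1/b$, which describe the same conformal field
theory. Each gives a functional relation for the three-point function, and
the two relations have a single common solution \cite{DOZZ,Teschner}.
The $N=1$ SLFT is solved in the same way \cite{RSP,BBNZ}.
With more supersymmetry the background charge is no longer symmetric under
$b\to1/b$. For $N=2$, Ahn, Kim, Rim and Stanishkov \cite{AKRS} proposed
that the missing second interaction is a correction to the K\"ahler
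potential. From it they derived the reflection amplitudes of the neutral
Neveu-Schwarz (NS) and Ramond (R) primaries.

The $N=2$ case is now well understood. Its equivalence with the
supersymmetric cigar has been derived as a mirror symmetry \cite{HK} and at
the level of correlators \cite{FZZ}. The three-point functions, including
the charged ones, are given in \cite{Hos,MZ,Tu}.
Much less is known for the theories with $SO(N)$ superconformal symmetry
\cite{KB} and $N\geq3$. One has the free-field realization and screening
currents \cite{Mathieu,IMP}, the action \cite{STT}, and correspondences with
supergroup and coset models \cite{CHR,CH}. We are not aware of an exact
structure constant for any of them.

In this paper we solve the neutral NS three-point function for all $N$ at
once. The result is Eq.(\ref{main}), and the couplings of the two actions
are related by Eq.(\ref{duality}). We then show that this one function
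reproduces every order of perturbation theory in either action,
Eq.(\ref{residue}). The amplitudes of \cite{AKRS} are the case $N=2$ of
Eqs.(\ref{RNS}) and (\ref{RR}). We use the method of \cite{Teschner}, and our
differential equation generalizes the one found for $N=1$ in \cite{BBNZ}.

These statements do not all have the same status. The invariance of the
dual action and the all-order identity (\ref{residue}) are derived directly
from the free fields and the WZW model. To identify (\ref{main}),
(\ref{RNS}) and (\ref{RR}) with non-perturbative correlators we make the
usual bootstrap assumptions, as in \cite{Teschner,AKRS}. These are that
correlators are single-valued and meromorphic in the momenta, that null
vectors decouple, and that the operator product expansions (OPEs) of
degenerate fields are given by screening integrals. We take $b>0$ with
$b^2$ irrational. The final formulas are analytic in $b$, and integer
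levels are reached by continuation.

\section{$SO(N)$ Super-Liouville theory and its Dual action}

The fields are a boson $\phi$, $N\ge1$ fermions $\psi^a$, and an $SO(N)$ WZW
model of level $k$ with currents $K^{ac}=-K^{ca}$. Antiholomorphic copies
are understood. We normalize $\phi(z)\phi(0)\sim-\ln|z|^2$,
$\psi^a(z)\psi^c(0)\sim\delta^{ac}/z$ and
\begin{align}
[K^{ac}_m,K^{de}_n]={}&\delta^{cd}K^{ae}_{m+n}-\delta^{ad}K^{ce}_{m+n}
-\delta^{ce}K^{ad}_{m+n}+\delta^{ae}K^{cd}_{m+n}\nonumber\\
&+km(\delta^{ae}\delta^{cd}-\delta^{ad}\delta^{ce})\delta_{m+n,0}.
\end{align}
The coupling constant and the background charge are
\begin{equation}
b^{-2}=k+N-2,\qquad Q=bk=\frac1b+(2-N)b .
\end{equation}
For $N=1$ there are no currents and $k$ is only an abbreviation.
The superconformal algebra is generated by the total stress tensor and by
\cite{Mathieu,IMP}
\begin{equation}
J^{ac}=K^{ac}+\psi^a\psi^c,\qquad
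G^a=\psi^a\partial\phi-Q\,\partial\psi^a+bK^{ac}\psi^c ,
\end{equation}
where $iG^a$ is the conventional supercurrent. For $N=3$ and $N=4$ it is the
$N=3$ algebra and the large $N=4$ algebra with equal levels, with the free
fields factored out \cite{GS}. In modes,
\begin{equation}
G^a_r=\sum_n(\phi_n\psi^a_{r-n}+bK^{ac}_n\psi^c_{r-n})+Q(r+\tfrac12)\psi^a_r ,
\label{modes}
\end{equation}
where $\phi_n$ are the modes of $\partial\phi$ and $\phi_0=-\al$ on
$e^{\al\phi}$.

We call a primary neutral if it contains no WZW field. The neutral NS and R
primaries are $V_\al=e^{\al\phi}$ and $V^R_\al=\sigma e^{\al\phi}$, where
$\sigma$ is the spin field of the fermions. Their dimensions are
$\Delta(\al)=\al(Q-\al)/2$ and $\Delta(\al)+N/16$.

Let ${\cal A}_0$ be the action of the free fields and the WZW model, and let
$g^{a\bar a}$ be the WZW field in the vector representation. The action of
the SLFT is
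\begin{equation}
{\cal A}_{\rm I}={\cal A}_0+\mu\int d^2z\,S_b,\qquad
S_b=O_b\,e^{b\phi},\qquad O_b\propto\psi^ag^{a\bar a}\bar\psi^{\bar a}.
\end{equation}
We normalize $O_b(z)O_b(0)=|z|^{-2-2(N-1)b^2}+\cdots$.
An interaction $S$ preserves the algebra if it is a $(1,1)$ primary, is
annihilated by $J_{n\ge0}$ and $G_{r\ge3/2}$, and obeys
\begin{equation}
G^a_{-1/2}S=L_{-1}G^a_{1/2}S .
\label{screen}
\end{equation}
Indeed, $G^a(z)S(w)$ is then a total derivative in $w$. For $S_b$, condition
(\ref{screen}) is the Knizhnik-Zamolodchikov equation
$L_{-1}g^a=b^2K^{ac}_{-1}g^c$ \cite{KZ}.

The dual action is
\begin{equation}
{\cal A}_{\rm II}={\cal A}_0+\tilde\mu\int d^2z\,S_{1/b},\qquad
S_{1/b}=O_{1/b}\,e^{\phi/b},\qquad O_{1/b}=U\bar U ,
\end{equation}
where $U=\psi^1\cdots\psi^N+\cdots$ is the current of spin $N/2$ that commutes
with $J$. This current is familiar from orthogonal $W$-algebras \cite{LF}.
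A second screening current, attached to the even root of $sp(2)$, was
introduced in \cite{IMP}, and $Ue^{\phi/b}$ is of that type. We need its
closed form and its norm for all $N$, so we derive both.

Take Grassmann variables $\theta_a$ which anticommute with the fermions, and
set
\begin{equation}
\bK_n=\tfrac12\theta_a\theta_cK^{ac}_n,\quad \bK^a_n=\theta_cK^{ac}_n,\quad
\Psi_r=\theta_a\psi^a_r,\quad
E_{p,q}=\frac{\bK_{-1}^p\Psi_{-1/2}^q}{p!\,q!}\,e^{\al\phi},
\end{equation}
with $E_{p,q}=0$ if $p$ or $q$ is negative. Up to a sign, $Ue^{\al\phi}$ is
defined as the coefficient of $\theta_1\cdots\theta_N$ in
\begin{equation}
E=\sum_pc_pE_{p,N-2p},\qquad c_0=1,\qquad c_{p}=(k+2p)\,c_{p+1}.
\label{U}
\end{equation}
Since $\Delta(1/b)=1-N/2$, the field $Ue^{\phi/b}$ has dimension one.
It is annihilated by $J_0$ because it is a contraction with the $\varepsilon$
tensor. A state in which $d$ indices occur an odd number of times has level
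at least $d/2$. Hence $E$ is also annihilated by $L_{n\ge1}$, $J_{n\ge2}$ and
$G_{r\ge3/2}$. It remains to check $J_1$ and Eq.(\ref{screen}).

The commutators
\begin{equation}
[K^{ac}_n,\bK_{-1}]=\theta_c\bK^a_{n-1}-\theta_a\bK^c_{n-1}
-k\delta_{n,1}\theta_a\theta_c,\qquad
[\bK^a_n,\bK_{-1}]=2\theta_a\bK_{n-1}
\end{equation}
give $\bK^a_0E_{p,q}=2p\,\theta_aE_{p,q}$ and
\begin{equation}
K^{ac}_1E_{p,q}=-(k+2p-2)\theta_a\theta_cE_{p-1,q}.
\label{K1}
\end{equation}
Moreover $\psi^a_{1/2}E_{p,q}=-\theta_aE_{p,q-1}$, so that
$(\psi^a\psi^c)_1E_{p,q}=\theta_a\theta_cE_{p,q-2}$. The recursion in
(\ref{U}) is therefore the condition $J_1E=0$.

For $q=N-2p$, Eq.(\ref{modes}) now gives
\begin{align}
G^a_{1/2}E_{p,q}={}&-\theta_a\big[(Q-\al+2pb)E_{p,q-1}
+b(k+2p-2)(q+1)E_{p-1,q+1}\big],\label{Gp}\\
G^a_{-1/2}E_{p,q}={}&(bq-\al)\psi^a_{-1/2}E_{p,q}-b\bK^a_{-1}E_{p,q-1}
\nonumber\\
&-\theta_a\big[\phi_{-1}E_{p,q-1}+b(k+2p-2)\Psi_{-3/2}E_{p-1,q}\big].
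\label{Gm}
\end{align}
In the second equation we used $J_0E_{p,q}=0$, which implies
$\psi^c_{-1/2}K^{ac}_0E_{p,q}=q\,\psi^a_{-1/2}E_{p,q}$.
Set $\al=1/b$. Summing (\ref{Gp}) over $p$, we find
\begin{equation}
G^a_{1/2}E=-b\,\theta_aE',\qquad E'=\sum_pc_pE_{p,N-1-2p}.
\end{equation}
To sum (\ref{Gm}), note that $E_{p+1,q-1}$ has degree $N+1$ in $\theta$ and
vanishes. Its derivative with respect to $\theta_a$ is the identity
\begin{equation}
\bK^a_{-1}E_{p,q-1}=\theta_a\bK_{-2}E_{p-1,q-1}-\psi^a_{-1/2}E_{p+1,q-2}.
\end{equation}
Since $bq-\al=-b(k+2p-2)$, the terms containing $\psi^a_{-1/2}$ cancel between
neighbouring values of $p$. The one left over, $\psi^a_{-1/2}E_{0,N}$, is
zero. What remains is
\begin{align}
G^a_{-1/2}E&=-b\,\theta_a\sum_pc_p\big[b^{-1}\phi_{-1}E_{p,N-1-2p}
+\bK_{-2}E_{p-1,N-1-2p}+\Psi_{-3/2}E_{p,N-2-2p}\big]\nonumber\\
&=-b\,\theta_aL_{-1}E'.
\end{align}
This proves (\ref{screen}), so ${\cal A}_{\rm II}$ has the same superconformal
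symmetry as ${\cal A}_{\rm I}$.

By (\ref{K1}), a Pfaffian of $K_{-1}$ on $2p$ indices has squared norm
$(2p-1)!!/c_p$. Gauss's summation formula then gives the squared norm of $U$,
\begin{equation}
n_U=\sum_p\binom{N}{2p}(2p-1)!!\,c_p
={}_2F_1\Big(-\frac N2,\frac{1-N}2;\frac k2;1\Big)
=\prod_{j=0}^{N-1}\frac{k+N-1+j}{k+2j}.
\label{norm}
\end{equation}
We choose the phase of $O_{1/b}$ so that
$O_{1/b}(z)O_{1/b}(0)=n_U^2|z|^{-2N}+\cdots$.

\section{The Three-Point Function}

We treat the two actions together. Let $\be$ stand for $b$ or $1/b$, and define
\begin{equation}
\ep=\be^2,\qquad 2\rho=\be Q-2-2\ep=-\be(1/b+Nb).
\end{equation}
Put $\mu_b=\lambda_b=\mu$, $\mu_{1/b}=\tilde\mu$ and
$\lambda_{1/b}=n_U\tilde\mu$. In both cases
\begin{equation}
\mu_\be^2\,S_\be(z)S_\be(0)=\lambda_\be^2|z|^{4\rho}e^{2\be\phi}+\cdots .
\end{equation}
We write $C(\al_1,\al_2,\al_3)=\langle V_{\al_1}(0)V_{\al_2}(1)V_{\al_3}(\infty)\rangle$
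and $\Sigma=\al_1+\al_2+\al_3$.

Although the theory is not self-dual, it has a dual pair of degenerate
fields. Let $\Xi^a=G^a_{-1/2}V_\al=-\al\psi^a_{-1/2}V_\al$.
From (\ref{modes}),
\begin{align}
G^a_{-3/2}V_\al&=\big[\phi_{-1}\psi^a_{-1/2}-(\al+Q)\psi^a_{-3/2}
+bK^{ac}_{-1}\psi^c_{-1/2}\big]V_\al,\nonumber\\
L_{-1}\Xi^a&=-\al\big[\al\phi_{-1}\psi^a_{-1/2}+\psi^a_{-3/2}\big]V_\al,\\
J^{ac}_{-1}\Xi^c&=-\al\big[K^{ac}_{-1}\psi^c_{-1/2}
+(N-1)\psi^a_{-3/2}\big]V_\al.\nonumber
\end{align}
Therefore
\begin{equation}
\al^2G^a_{-3/2}V_\al+L_{-1}\Xi^a+b\al J^{ac}_{-1}\Xi^c
=-\al(\al+b)(\al+1/b)\,\psi^a_{-3/2}V_\al .
\label{null}
\end{equation}
The right-hand side vanishes at $\al=-\be$ for every $N$.

Consider $F=\langle V_{-\be}(z_0)V_{\al_1}(z_1)V_{\al_2}(z_2)V_{\al_3}(z_3)\rangle$,
with $z_0=z$ and dimensions $\Delta_0,\dots,\Delta_3$. Let $NH_{ij}=-NH_{ji}$
be the same correlator with the fields at $z_i,z_j$ replaced by
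$\Xi^a_i\Xi^a_j$, summed over $a$. We have
$G^a_{1/2}\Xi^a=-2N\Delta V$ and $G^a_{-1/2}\Xi^a=-NL_{-1}V$. Hence
\begin{equation}
\frac1N\langle G^a(y)\,\Xi^a_j\cdots\rangle
=\sum_{i\ne j}\frac{H_{ij}}{y-z_i}
-\Big[\frac{2\Delta_j}{(y-z_j)^2}+\frac{\partial_j}{y-z_j}\Big]F ,
\end{equation}
and the decay at large $y$ requires $\sum_{i\neq j}H_{ij}=\partial_jF$.
Now insert (\ref{null}) together with $\Xi^a_j$. The current $J$ acts only on
$\Xi_j$, with $J^{ac}_0\Xi^a=(1-N)\Xi^c$. We obtain
\begin{equation}
\Big[\partial_z+\frac{(N-1)b\be}{z-z_j}\Big]H_{0j}
+\ep\sum_{i\ne0,j}\frac{H_{ij}}{z-z_i}
=\ep\Big[\frac{2\Delta_j}{(z-z_j)^2}+\frac{\partial_j}{z-z_j}\Big]F .
\end{equation}

Send $(z_1,z_2,z_3)\to(0,1,\infty)$, so that the $H_{3j}$ drop out, and put
$u=H_{01}$, $v=H_{02}$, $w=H_{21}$. Translation and scale invariance give
$\partial_1F=(z-1)F'+\delta F$, where
$\delta=\Delta_0+\Delta_1+\Delta_2-\Delta_3$. Using
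$\ep-(N-1)b\be=\be Q-1$, we find the closed system
\begin{align}
F'&=-u-v,\qquad\qquad w=\delta F-zu+(1-z)v,\nonumber\\
u'&=\frac{\be Q-1}{z}\,u+\ep\Big[\frac{2\Delta_1F}{z^2}+\frac{w}{z(1-z)}\Big],
\label{system}\\
v'&=\frac{\be Q-1}{z-1}\,v+\ep\Big[\frac{2\Delta_2F}{(1-z)^2}
+\frac{w}{z(1-z)}\Big].\nonumber
\end{align}
The number of supersymmetries enters only through $Q$.

To solve this system we introduce, for $i=1,2,3$,
\begin{equation}
a_i=\be\al_i,\qquad x_i=\ep-a_i,\qquad
A_0=\tfrac12\be(Q+\be-\Sigma),\qquad A_i=x_i-A_0 .
\end{equation}
These satisfy $A_0+A_1+A_2+A_3=-2-2\rho$. We also abbreviate $h=1+2\rho$,
$Z=z(z-1)$, $\ell=x_1(z-1)+x_2z$ and
\begin{equation}
\Omega=\ep\,[\Delta(\al_1+\al_2-\be)-\Delta_3]=2A_0(1+\rho+A_3).
\end{equation}
Substitute $F=F_0f$, $u=F_0(f_1-a_1f/z)$ and $v=F_0(f_2-a_2f/(z-1))$, where
$F_0=|z|^{2a_1}|1-z|^{2a_2}$. Then $f'=-f_1-f_2$ and
\begin{align}
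f_1'&=\frac{(h+2x_1)f_1+x_1f_2}{z}+\frac{x_2f_1}{z-1}-\frac{\Omega f}{Z},
\nonumber\\
f_2'&=\frac{(h+2x_2)f_2+x_2f_1}{z-1}+\frac{x_1f_2}{z}-\frac{\Omega f}{Z}.
\end{align}
The sum of these equations is
$h[(z-1)f_1+zf_2]=-Zf''+2\ell f'+2\Omega f$. One more derivative gives
\begin{align}
&Z^2f'''-Z(2\rho Z'+3\ell)f''
+\Big\{x_1(h+2x_1)(z-1)^2+x_2(h+2x_2)z^2\nonumber\\
&\qquad+\big[4x_1x_2+4\rho(x_1+x_2)+2\rho h-2\Omega\big]Z\Big\}f'
+\Omega(hZ'+2\ell)f=0 .
\label{ode}
\end{align}
The same equation holds in $\bar z$. This is the third-order equation of
Dotsenko and Fateev \cite{DF}, which has the single-valued solution
\begin{equation}
{\cal J}(z)=\int d^2t_1d^2t_2\,|t_1-t_2|^{4\rho}\prod_{m=1,2}
|t_m-z|^{2A_0}|t_m|^{2A_1}|t_m-1|^{2A_2}.
\end{equation}

We need to know when this solution is unique. The exponents of $F$ at $z_i$
are $a_i$, $1+\ep$ and $\be Q-a_i$, where an exponent $e$ at infinity means
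$F\sim z^{-2\Delta_0-e}$. For generic $\al_i$ they are distinct modulo
integers. Choose one exponent $e_i$ at each point and let
$s=e_1+e_2+e_3+2\Delta_0$. A line invariant under monodromy is spanned by
$z^{e_1}(1-z)^{e_2}$ times a polynomial of some degree $d$, which forces
$s=-d$. For an invariant plane, the same argument applied to its Wronskian
forces $s=2+d$, where now the $e_i$ are the omitted exponents. So the
monodromy is irreducible if
\begin{equation}
s\notin\mathbb{Z}\setminus\{1\}\quad\hbox{for every choice of exponents.}
\label{irr}
\end{equation}
This holds for generic $\al_i$. Schur's lemma then gives
$F\propto F_0{\cal J}$.

Next we compare the two sides as $z\to0$. Let $\ga(x)=\Ga(x)/\Ga(1-x)$ and
\begin{equation}
\chi(A)=\ga(1+A)\ga(1+A+\rho),\qquad \kappa=2\pi^2\ga(2\rho)/\ga(\rho).
\end{equation}
The integrals we need are \cite{DF}
\begin{align}
\int d^2t\,|t|^{2A}|1-t|^{2B}&=\pi\ga(1+A)\ga(1+B)\ga(-1-A-B),\label{one}\\
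\int|t_1-t_2|^{4\rho}\prod_{m=1,2}|t_m|^{2A}|1-t_m|^{2B}d^2t_m
&=\kappa\,\chi(A)\chi(B)\chi(-2-2\rho-A-B).\label{two}
\end{align}
The first and third exponents at $z=0$ come from the regions of ${\cal J}$
where neither or both of the $t_m$ are of order $z$. Their coefficients are
\begin{equation}
X_+=\kappa\,\chi(x_1)\chi(A_2)\chi(A_3),\qquad
X_-=\kappa\,\chi(A_0)\chi(A_1)\chi(-2-2\rho-x_1).
\end{equation}
On the other side we have the OPE
\begin{equation}
V_{-\be}\,V_{\al_1}=[V_{\al_1-\be}]+C_0\,[O_\be e^{\al_1\phi}]
+C_-\,[V_{\al_1+\be}].
\label{ope}
\end{equation}
Its coefficients come from one and from two insertions of $S_\be$:
\begin{align}
C_0&=-\pi\mu_\be\,\ga(1-a_1)\ga(1+\ep)\ga(-1-x_1),\\
C_-&=M_\be\,\chi(-a_1)\chi(-2-2\rho-x_1),\qquad
M_\be=\tfrac12\lambda_\be^2\,\kappa\,\chi(\ep).
\label{Cminus}
\end{align}
Equating $X_-/X_+$ with the ratio given by (\ref{ope}), we get one functional
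relation from each action:
\begin{equation}
\frac{C(\al_1+\be,\al_2,\al_3)}{C(\al_1-\be,\al_2,\al_3)}
=\frac{\chi(A_0)\chi(A_1)}{M_\be\,\chi(A_2)\chi(A_3)\chi(-a_1)\chi(x_1)} .
\label{shift}
\end{equation}
With (\ref{norm}) and $\ga(x+1)=-x^2\ga(x)$, the two constants are
\begin{equation}
M\equiv M_b=\pi^2\mu^2\,\frac{\ga(-1-Nb^2)\ga(1+b^2)\ga(kb^2/2)}
{\ga(-\frac12-\frac12Nb^2)},\quad
M_{1/b}=\Big[\frac{\pi\tilde\mu}{2^N}\ga\Big(\frac k2\Big)\Big]^2 .
\label{M}
\end{equation}

Let $\Up=\Up_b$ be the entire function of \cite{DOZZ}. It has a simple zero at
the origin and obeys $\Up(x)=\Up(b+1/b-x)$ and
$\Up(x+\be)=\ga(\be x)\be^{1-2\be x}\Up(x)$. Define
\begin{equation}
Y(x)=\Up\Big(\frac x2\Big)\,\Up\Big(\frac{Q-x}2\Big).
\end{equation}
The solution of both relations (\ref{shift}) is
\begin{equation}
\boxed{\;C(\al_1,\al_2,\al_3)=\Lambda^{Q-\Sigma}\,
\frac{Y'(0)}{Y(\Sigma-Q)}\prod_{i=1}^3\frac{Y(2\al_i)}{Y(\Sigma-2\al_i)}\;}
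\label{main}
\end{equation}
where $\Lambda$ must satisfy $M_\be=(\Lambda\be^Q)^{2\be}$ for both values of
$\be$. Thus $\Lambda=b^{-Q}M^{1/2b}$, and the two couplings are related by
\begin{equation}
\boxed{\;2^{-N}\pi\tilde\mu\,\ga(k/2)=b^{-2k}M^{1/2b^2}.\;}
\label{duality}
\end{equation}

To verify (\ref{main}), use
\begin{equation}
\frac{Y(x+2\be)}{Y(x)}=\frac{\be^{2+2\rho-2\be x}}{\chi(-\be x/2)},\qquad
\chi(A)\chi(-1-\rho-A)=1 .
\end{equation}
In the ratio (\ref{shift}), the four factors in the denominator of
(\ref{main}) contribute
$\be^{8a_1-4\be Q}\chi(A_0)\chi(A_1)/[\chi(A_2)\chi(A_3)]$.
The factor $Y(2\al_1)$ contributes $\be^{2\be Q-8a_1}/[\chi(-a_1)\chi(x_1)]$,
and the prefactor contributes $\Lambda^{-2\be}$. Their product is the
right-hand side of (\ref{shift}).

The solution is unique up to normalization. For any other symmetric
meromorphic solution, the logarithmic derivative of its ratio to (\ref{main})
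has the incommensurate real periods $2b$ and $2/b$, and so is constant.
The ratio is therefore an exponential of $\Sigma$, which can be absorbed in
$\Lambda$. The same argument shows that (\ref{duality}) is necessary, up to the
choice of branches.

The middle exponent gives two more structure constants. In ${\cal J}$ it comes
from the region where exactly one $t_m$ is of order $z$, and there the
integral factorizes into two copies of (\ref{one}). Comparison with
(\ref{ope}) yields
\begin{align}
\frac{\langle (O_\be e^{\al_1\phi})V_{\al_2}V_{\al_3}\rangle}
{C(\al_1-\be,\al_2,\al_3)}
={}&-\frac{\ga(\rho)\,\ga(1+x_1+2\rho)}
{\pi\mu_\be\,\ga(2\rho)\ga(1+\ep)\ga(1-a_1)\chi(x_1)}\nonumber\\
&\times\frac{\ga(1+A_0)\ga(1+A_1)}{\ga(1+A_2+\rho)\ga(1+A_3+\rho)} .
\end{align}
For $\be=1/b$ this generalizes the second NS structure constant of the $N=1$
theory. For $\be=b$ it couples a vector multiplet to two neutral ones.

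\section{The Duality to All Orders}

So far each action has been used only up to second order. We now show,
without the bootstrap assumptions, that (\ref{main}) contains the whole
perturbation series of both. Integration over the zero mode of $\phi$
produces poles whose residues are Coulomb integrals \cite{GL,DOZZ}.
Odd orders vanish, by $\psi\to-\psi$ for ${\cal A}_{\rm I}$ and by an $O(N)$
reflection for ${\cal A}_{\rm II}$. At order $2n$ the integral is
\begin{equation}
I^\be_n=\frac{\mu_\be^{2n}}{(2n)!}\int\prod_{m=1}^{2n}d^2y_m\,
\Big\langle V_{\al_1}(0)V_{\al_2}(1)V_{\al_3}(\infty)
\prod_{m=1}^{2n}S_\be(y_m)\Big\rangle_0 ,\quad \Sigma=Q-2n\be ,
\end{equation}
with $I_0^\be=1$. For $\be=b$ the integrand contains the single-valued
$2n$-point solution of the Knizhnik-Zamolodchikov equations, whose existence
and OPE we take as standard. For $\be=1/b$ it contains the $2n$-point function
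of $U$. We claim that, if (\ref{duality}) holds, then for all $N\ge1$ and
$n\ge0$
\begin{equation}
\boxed{\;\mathop{\rm Res}_{\Sigma=Q-2nb}C=I_n^{\,b},\qquad
\mathop{\rm Res}_{\Sigma=Q-2n/b}C=I_n^{1/b}.\;}
\label{residue}
\end{equation}

For $n=0$ this follows from $Y(x)=Y(Q-x)$. For $n\ge1$ we show that the
integrals themselves obey (\ref{shift}). Let $F_n(z)$ be the integral with
$2n$ screenings and an additional field $V_{-\be}(z)$. Charge neutrality now
reads $A_0=n\ep$, and we take $\al_1,\al_2$ generic. There are three steps.

{\it Irreducibility.} At fixed $\Sigma$, the sum $s$ in (\ref{irr}) depends on
$\al_1$ or $\al_2$ unless the same type of exponent is chosen at all three
points. Those three choices give $s=-2n\ep$, $s=1-2\rho$ and
$s=2+2\rho+2n\ep$. The first two are irrational. The third is
$1+(2n-N)b^2$ for $\be=b$ and $2-N+(2n-1)/b^2$ for $\be=1/b$, so it is
irrational or equal to $1$. Hence (\ref{irr}) holds.

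{\it Ward identities.} When a cluster of points shrinks with complex size $t$,
the OPE expands the integrand in terms $t^{e-1}\bar t^{\,\bar e-1}d^2t$.
As usual, the integrals are defined by analytic continuation in these
exponents. They are finite, and total derivatives integrate to zero, if none
of the exponents $e,\bar e$ vanishes. In that case (\ref{screen}) implies the
Ward identities used in Section 3.

For a cluster of $j\ge2$ screenings alone, $e=D-1$, where $D$ is the dimension
of the exchanged state. For a cluster of $j\ge1$ screenings with a field
$V_\al$, $e=D-\Delta(\al)$. Here $D$ is the sum of the dimension of the
exponential, a level $L\in\frac12\mathbb{Z}_{\ge0}$, and, for
${\cal A}_{\rm I}$, a WZW dimension which is a rational multiple of $b^2$.
Clusters containing one of the $V_{\al_i}$ have generic exponents. The others
are as follows.
\begin{itemize}
\item For $\be=b$ and screenings alone, $e=j/2-1+L$ plus a rational multiple of
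$b^2$. This can vanish only if $j=2$ and $L=0$. The fermions are then in their
vacuum, $J$-invariance selects the WZW identity, and $e=-Nb^2\neq0$.
\item For $\be=b$ and a cluster with $V_{-b}$, $e=j/2+L$ plus a rational
multiple of $b^2$, which is not zero.
\item For $\be=1/b$, $e$ is a rational number plus $j(1-j)/2b^2$ for screenings
alone, and a rational number plus $j(3-j)/2b^2$ for a cluster with $V_{-1/b}$.
\end{itemize}
The only possible resonance is thus that of three dual screenings with
$V_{-1/b}$.

To show that it is harmless, replace $-1/b$ by $-1/b+\eta$ and adjust $\al_3$
to keep neutrality. For small $\eta\ne0$ the Ward identities hold, and the
right-hand side of (\ref{null}) is of order $\eta$. Every correlator has at
most a simple pole at $\eta=0$, since only one cluster can contain $V_{-1/b}$
and exactly three screenings at a time. Let $\Phi$ be $F_n$, one of the
$H_{ij}$, or the correlator of $\psi^a_{-3/2}V$ with $\Xi^a_j$.
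Each of these contains only primaries in the antiholomorphic sector. The
violation of the antiholomorphic null equation is $\eta$ times a simple pole,
so it is regular. Therefore the residue of $\Phi$ obeys the differential
equation in $\bar z$ exactly.

This residue is single-valued, so the antiholomorphic solutions occurring in
it span a subspace invariant under monodromy. The solution with exponent $a_1$
does not occur. Indeed, it comes from the region where no screening approaches
$0$ with $z$, and its coefficient is a three-point integral regular in $\eta$.
By irreducibility the residue vanishes. All the $\Phi$ are thus regular, and
the limit $\eta\to0$ gives (\ref{system}).

{\it Recursion.} The first two steps give $F_n\propto F_0{\cal J}$.
As $z\to0$, the region where $j$ screenings are of order $z$ contributes
exponents of the form $(1-j)a_1$ plus a constant, so different $j$ do not mix.
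The coefficient of $|z|^{2a_1}$ comes from $j=0$ and equals
$I_n^\be(\al_1-\be,\al_2,\al_3)$. The coefficient of $|z|^{2(\be Q-a_1)}$ comes
from $j=2$ with the identity in $O_\be\times O_\be$. Since
$\binom{2n}{2}/(2n)!=1/[2\,(2n-2)!]$, it equals
$C_-\,I^\be_{n-1}(\al_1+\be,\al_2,\al_3)$. Hence
\begin{equation}
\frac{I^\be_{n-1}(\al_1+\be,\al_2,\al_3)}{I^\be_n(\al_1-\be,\al_2,\al_3)}
=\frac{\chi(n\ep)\chi(A_1)}{M_\be\,\chi(A_2)\chi(A_3)\chi(-a_1)\chi(x_1)} .
\end{equation}
The right-hand side is finite and nonzero, and it is (\ref{shift}) at
$A_0=n\ep$. The residues of $C$ obey the same recursion, so (\ref{residue})
follows by induction on $n$.

\section{The Reflection Amplitudes}

The denominator of (\ref{main}) is invariant under $\al_1\to Q-\al_1$.
Hence $V_\al=R^{NS}V_{Q-\al}$, with
$R^{NS}=\Lambda^{Q-2\al}Y(2\al)/Y(2Q-2\al)$.
Put $\al=Q/2+iP$ and $m_j=j-N/2$. Using
$\Up(Q/2-iP)=\Up(Q/2+iP+(N-1)b)$ and the shift relations of $\Up$, we obtain
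\begin{equation}
R^{NS}(P)=-\Big(\frac{M}{b^4}\Big)^{-iP/b}\,
\frac{\Ga(1+\frac{iP}b)\Ga(1+ibP)}{\Ga(1-\frac{iP}b)\Ga(1-ibP)}
\prod_{j=1}^{N-1}\frac{\Ga(\frac12-ibP+m_jb^2)}{\Ga(\frac12+ibP+m_jb^2)} .
\label{RNS}
\end{equation}

For the R sector we follow \cite{AKRS} and use a degenerate R field.
A computation like that of (\ref{null}) gives
\begin{equation}
\Big[G^a_{-1}\psi^a_0-bJ^{ac}_{-1}\psi^c_0\psi^a_0-\frac N{2\al}L_{-1}\Big]V^R_\al
=-\frac1\al\Big(\al+\frac1{2b}\Big)\Big(\al+\frac{Nb}2\Big)
\psi^a_{-1}\psi^a_0V^R_\al .
\end{equation}
On $V^R_\al$ the zero mode $\psi^a_0$ is proportional to $G^a_0$, so
$V^R_{-1/2b}$ is degenerate for every $N$. Its OPE with $V_\al$ contains
$V^R_{\al+1/2b}$, with a coefficient $\tilde C$ given by one insertion of
$S_{1/b}$. Between two spin fields only the term $\psi^1\cdots\psi^N$ of $U$
contributes. The zero mode of $O_{1/b}$ then has eigenvalues $\pm2^{-N}$, and we
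take $\sigma$ to be an eigenstate. By (\ref{one}),
\begin{equation}
\tilde C(\al)=\pm\frac{\tilde\mu}{2^N}\int d^2t\,|t|^{-2\al/b}|1-t|^{k-2}
=\pm\frac{\pi\tilde\mu}{2^N}\ga\Big(\frac k2\Big)
\ga\Big(1-\frac\al b\Big)\ga\Big(\frac\al b-\frac k2\Big).
\label{Ctilde}
\end{equation}
Evaluating $\langle V^R_{\al+1/2b}V_\al V^R_{-1/2b}\rangle$ by its two OPEs gives
$\tilde C(\al)R^R=R^{NS}$, where $R^R$ is taken at $\al+1/2b$ and $R^{NS}$ at
$\al$. With $\al+1/2b=Q/2+iP$ and (\ref{duality}), the result is
\begin{equation}
R^{R}(P)=\pm\Big(\frac{M}{b^4}\Big)^{-iP/b}\,
\frac{\Ga(\frac N2+\frac{iP}b)\Ga(\frac12+ibP)}
{\Ga(\frac N2-\frac{iP}b)\Ga(\frac12-ibP)}
\prod_{j=1}^{N-1}\frac{\Ga(1-ibP+m_jb^2)}{\Ga(1+ibP+m_jb^2)} .
\label{RR}
\end{equation}
The sign depends on the choice of $\sigma$.

\section{Consistency Check}

The R amplitude tests the relation between the couplings. Eq.(\ref{duality})
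was obtained from two insertions of $S_{1/b}$ in the NS sector, and it depends
on the norm (\ref{norm}). Eq.(\ref{Ctilde}) comes from a single insertion in
the R sector and does not involve that norm. Yet its constant is exactly
$\pm M_{1/b}^{1/2}$. This is what makes (\ref{RR}) satisfy
$R^R(P)R^R(-P)=1$, a condition we did not impose.

For $N=1$ we have $Q=b+1/b$, and $Y$ is the function $\Up_{\rm NS}$.
Setting $\mu=2b^2\mu_1$ gives
$\Lambda^b=\pi\mu_1\ga(bQ/2)\,b^{1-b^2}$. Eq.(\ref{main}) becomes the known NS
structure constant \cite{RSP,BBNZ}.

For $N=2$ we have $Q=1/b$ and
\begin{equation}
G^1_{-1/2}G^2_{-1/2}\,e^{\phi/b}=b^{-2}(\psi^1\psi^2-K^{12}/k)\,e^{\phi/b}
=b^{-2}\,Ue^{\phi/b}.
\end{equation}
So ${\cal A}_{\rm II}$ is the K\"ahler deformation of \cite{AKRS}. The
parameters used there are $b_s=\sqrt2\,b$, $P_s=P/\sqrt2$ and
$\mu_s=\sqrt2\,\mu/b_s^2$. With these, $M$ equals their constant $\kappa_1$, and
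(\ref{Cminus}) equals their OPE coefficient $C^N_-$. Eqs.(\ref{RNS}) and
(\ref{RR}) reproduce all the $\Ga$ functions of their two amplitudes.
The overall sign is fixed there by a different convention. Our scale is
$M/b^4=4\kappa_1/b_s^4$, where \cite{AKRS} prints $\kappa_1/b_s^4$. The factor
$4$ is required by the functional equation of \cite{AKRS} itself.

There is also a check for every $N\ge3$, at level $k=1$. The WZW field is then
a bilinear $\xi^a\bar\xi^{\bar a}$ of free fermions, $\psi^a\xi^a$ is a free
$U(1)$ current, and $Q=b$. The integrands of $I_n^{\,b}$ therefore coincide, for
all $n$, with those of the {\it dual} action of the $N=2$ theory at coupling
$1/b$. Our formula has this property. It depends on $N$ only through $Q$, and
$\Up_b=\Up_{1/b}$.

To summarize, the $SO(N)$ SLFT has a dual action for every $N$, and the single
function (\ref{main}) reproduces the neutral NS three-point integrals of both
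actions to all orders. Under the usual bootstrap assumptions it is the exact
three-point function, and it determines the NS and R reflection amplitudes.
We have not treated primaries in general representations of $SO(N)$, whose
$N=2$ analogues are known \cite{Hos,MZ,Tu}, or the large $N=4$ theory with
unequal levels. These are the structure constants still needed to test
crossing symmetry of generic four-point functions for $N\ge3$.

\end{document}
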